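# The representation type of higher preprojective algebras of type A: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weng determined the representation type of the higher preprojective algebras $\Pi^{(n,m)}$ using higher cluster categories, quivers with potential and the tameness of tubular Jacobian algebras. We prove his theorem with textbook tools. A colouring of the vertices gives $n+1$ hereditary quotients of $\Pi^{(n,m)}$, and the finite and wild cases then follow by counting. In the tame case these quotients are Euclidean. Their defects define a slope, which bounds the self-extensions of indecomposable modules.

## 1. Introduction

Let $k$ be an algebraically closed field. Modules are finite-dimensional right modules. We work with the Iyama–Oppermann presentation [IO, §5] of the $(n+1)$-preprojective algebra $\Pi=\Pi^{(n,m)}$ of type $A_m$.

- The vertices are the vectors $x=(x_0,\dots,x_n)$ of nonnegative integers with sum $m-1$. Indices are read modulo $n+1$.
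- If $x_i>0$, there is an arrow $x\to x-\varepsilon_i+\varepsilon_{i+1}$ of *type* $i$. Here the $\varepsilon_i$ are the unit vectors.
- A path with types $i,j$ equals the path with types $j,i$ from the same vertex if that path exists, and is zero otherwise.

**Theorem** (Weng [We, Theorem A]). *The representation type of $\Pi^{(n,m)}$ is as follows.*

| | finite | tame | wild |
|---|---|---|---|
| $n=1$ | $m\le4$ | $m=5$ | $m\ge6$ |
| $n=2$ | $m\le3$ | $m=4$ | $m\ge5$ |
| $n\ge3$ | $m\le3$ | none | $m\ge4$ |

*For $m=1,2,3$, the numbers of indecomposable modules are $1$, $2(n+1)$ and $(n+1)(n+2)(n+3)/2$ respectively. For $(n,m)=(1,4)$ the number is $40$.*

The case $n=1$, including its counts, is the classical result on preprojective algebras [DR], [GLS, Proposition 3.3 and §9]. We quote it, as Weng does, and make no further use of it. We prove all cases with $n\ge2$.

### The previous proof

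Weng's proof is the only one I know of. It uses different machinery for each column.

- For $m=3$, it identifies the stable module category with a higher Amiot cluster category, and then with an orbit category of a derived category.
- For wildness, it exhibits two families of subquivers of the separated quiver. It then applies Krause's theorem that stable equivalence preserves representation type [Kr].
- For tameness of $\Pi^{(2,4)}$, it writes the algebra as a Jacobian algebra, locates it in Jasso's classification [Ja], and applies the main theorem of Geiss and González-Silva [GG]. That theorem depends on mutation of quivers with potential, connectedness of tubular exchange graphs, Galois coverings and the structure theory of tubular algebras. It also gives polynomial growth, which is not part of the Theorem and is not reproved here.

### What is new

The proof below uses none of this machinery and works entirely with modules. One count of arrows gives all the wild cases. A choice of vector space complements gives the finite cases and lists their modules. For $\Pi^{(2,4)}$ we prove directly that
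$$\dim\operatorname{Ext}^1(M,M)\le 3\dim M\qquad\text{for every indecomposable }M,\tag{1}$$
a bound that no wild algebra satisfies. Most of our space goes to (1), which replaces the results cited in [We].

Several ideas have precedents. For $m=3$, the path calculation, the colouring and the quivers of type $A_{n+2}$ appear in [We, Lemma 4.2], where they are used to study $\tau$-rigidity. We prove what we need of them. Lemma 2 is modelled on Ringel's tubular extensions [Ri]. Lemma 4 adapts the standard proof that indecomposable bundles on an elliptic or tubular curve are semistable [At, GL], using King's form of stability [Ki]. Self-extensions are also used to detect wildness in [CCWX].

### Standard facts used

**(F1)** A connected quiver that is neither Dynkin nor Euclidean is wild. A quiver of type $A_r$ has $\binom{r+1}{2}$ indecomposable representations, and all of them are bricks.

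**(F2)** [CB, §§7–8] A representation of an acyclic Euclidean quiver decomposes as $P\oplus R\oplus I$, with $P$ preprojective, $R$ regular and $I$ preinjective. Indecomposables of these three kinds have negative, zero and positive defect respectively. There are no nonzero maps from a later kind to an earlier kind, and $\operatorname{Ext}^1$ vanishes from an earlier kind to a later kind. Regular representations are closed under kernels, images and cokernels.

**(F3)** [ARS] By the Auslander–Reiten formulas, $\dim\operatorname{Ext}^1(X,Y)$ is at most $\dim\operatorname{Hom}(Y,\tau X)$ and at most $\dim\operatorname{Hom}(\tau^{-1}Y,X)$. Over a self-injective algebra, the syzygy $\Omega$ permutes the nonprojective indecomposables and preserves $\operatorname{Ext}^1$. Moreover $\tau=\Omega^2\nu$, where the Nakayama functor $\nu$ is exact.

**(F4)** (Gabriel; see [CK, Theorem 1.7.1].) Consider a Hom-finite $k$-linear abelian length category. If at most one arrow starts and at most one arrow ends at each vertex of its Ext-quiver, then its indecomposables are uniserial. This is the usual criterion for Nakayama algebras.

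**(F5)** [Dr] An algebra that is neither representation-finite nor wild is tame.

## 2. Projectives and colours

Let $J$ be the radical of $\Pi$, and let $\rho x=(x_n,x_0,\dots,x_{n-1})$.

**Lemma 1.** *The module $e_x\Pi$ has a basis $\{p_\alpha: 0\le\alpha\le x\}$, where $p_\alpha$ is the class of any path from $x$ with $\alpha_i$ arrows of type $i$ for each $i$. It is the injective hull of the simple module at $\rho x$. An indecomposable module is nonprojective if and only if $J^{m-1}$ annihilates it.*

*Proof.* The relations say exactly that the types along a path may be permuted, and that the path is zero if some rearrangement is not a path. All rearrangements are paths if and only if $\alpha\le x$. For the necessity, put the arrows of type $i$ first. This gives the basis.

The sum of the arrows of type $i$ sends $p_\alpha$ to $p_{\alpha+\varepsilon_i}$, or to zero if $\alpha_i=x_i$. So the socle is $kp_x=e_xJ^{m-1}$, and $p_x$ ends at $\rho x$. As $\rho$ is a permutation, $\Pi$ embeds in its $k$-dual, and hence is self-injective by dimension.

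If $MJ^{m-1}\ne0$, some map $e_x\Pi\to M$ is nonzero on the socle. This map is injective, so it splits. ∎

**From now on $n\ge2$.** Give the vertex $x$ the *colour* $\sum_i ix_i\in\mathbb Z/(n+1)$. Every arrow raises the colour by one. Let $H_c$ be the full subquiver on the vertices of colours $c$ and $c+1$.

There are at least three colours, so $H_c$ has no paths of length two. Hence *$kH_c$ is a quotient of $\Pi$*. Each vertex lies in exactly two of the $H_c$, and each arrow in exactly one.

For a module $M$, let $M_c$ be its part at the vertices of colour $c$, and let $M|_{H_c}$ be its restriction to $H_c$. All subspaces are understood to be graded by the vertices. For a subspace $V\subseteq M$, let $V^+$ be the sum of its images under all arrows. Thus $V$ is a submodule exactly when $V^+\subseteq V$.

## 3. The wild and finite cases

**The wild cases.** These are the cases with $(n-1)(m-3)\ge2$. The quiver of $\Pi$ has $v=\binom{m+n-1}{n}$ vertices and $e=(n+1)\binom{m+n-2}{n}$ arrows. So the disjoint union of the $H_c$ has $2v$ vertices and $e$ arrows, and
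$$e-2v=\frac{(n-1)(m-3)-2}{m+n-1}\,v\ \ge\ 0 .$$

A Dynkin or Euclidean graph has at most as many edges as vertices, with equality only for a cycle. If all components were Dynkin or Euclidean, they would therefore all be cycles. But $(m-1,0,\dots,0)$ has degree one in $H_0$. So some $kH_c$ is wild by (F1), and hence so is $\Pi$.

**The finite cases.** If $m=1$, then $\Pi=k$. If $m=2$, Lemma 1 shows that the indecomposables are the $n+1$ simples and the $n+1$ projectives.

Let $m=3$, and let $M$ be indecomposable and nonprojective. Then $M^{++}=0$. Choose complements $M_c=T_c\oplus M_{c-1}^+$. We get $M_c^+=T_c^+$, so $M$ is the direct sum of the submodules $T_c\oplus T_c^+$. Hence $M$ is a representation of some $H_c$.

To identify $H_c$, write a vertex as $\varepsilon_i+\varepsilon_j$ with integers $i\le j\le i+n+1$. The pair $(i,j)$ is unique up to powers of the move $(i,j)\mapsto(j,i+n+1)$, which adds $n+1$ to $i+j$. So, for a fixed integer $c$, the vertices of $H_c$ correspond to the pairs with $i+j\in\{c,c+1\}$. These in turn correspond to the differences $j-i\in\{0,\dots,n+1\}$. An arrow raises $i$ or $j$ by one, and exactly one arrow joins any two consecutive differences. Thus $H_c$ has type $A_{n+2}$.

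Listing the indecomposables of all the $H_c$ counts each of the $v$ simples twice and omits the $v$ projectives. Every other indecomposable is counted once. The total is therefore
$$(n+1)\binom{n+3}{2}-v+v=\frac{(n+1)(n+2)(n+3)}2 .$$

## 4. The tame case

Let $\Pi=\Pi^{(2,4)}$.

### 4.1. Three Euclidean quivers

Give the vertex $111$ weight $3$, the vertices $300,030,003$ weight $1$, and the other six vertices weight $2$. Write $w_x$ for the weight of $x$. The rotation $\rho$ preserves colours and weights. Each $H_c$ is the union of the three rotations of the piece shown below.

| quiver | piece | type |
|---|---|---|
| $H_0$ | $111\to210\leftarrow300$ | $\widetilde E_6$ |
| $H_1$ | $120\leftarrow210\to201$ | $\widetilde A_5$ |
| $H_2$ | $111\leftarrow120\to030$ | $\widetilde E_6$ |

In particular, $\Pi$ is representation-infinite. Put
$$d_c(M)=\sum_{x\text{ of colour }c}w_x\dim Me_x .$$
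On each $H_c$, the vector $w$ is a positive multiple of the null root. So the defect on $H_c$, given by the Euler form $\langle w,-\rangle$, is $d_c-d_{c+1}$.

For $x$ of colour $c$, let $R_x=(e_x\Pi)|_{H_{c+1}}$. It is spanned by the paths of lengths one and two from $x$. By Lemma 1, up to rotation these representations are the following, with $k$ at each vertex and the identity on each arrow:
$$\begin{aligned}
R_{300}&:\ 210\to120, & R_{210}&:\ 030\leftarrow120\to111\leftarrow201,\\
R_{111}&:\ \text{all of }H_1,\qquad & R_{201}&:\ 021\leftarrow111\to210\leftarrow300 .
\end{aligned}$$
Each has defect zero, and its proper nonzero subrepresentations have negative defect. Their supports are distinct. So *the $R_x$ are pairwise nonisomorphic simple regular representations*.

The top and socle of $e_x\Pi$ each have weight $w_x$. Together with the list, this gives
$$d_0(e_x\Pi)=d_1(e_x\Pi)=d_2(e_x\Pi)=2w_x.\tag{2}$$
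Hence *the differences $d_c-d_{c'}$ change sign under $\Omega$*. The functor $\nu$ permutes the simples by a rotation, so *these differences are preserved by $\tau=\Omega^2\nu$*.

The facts above hold for all three colours, and they are all we use about the quivers. So every statement below remains true after a cyclic shift of the colours.

### 4.2. Splitting modules

Let $V=\bigoplus V_x$ be a space graded by the vertices of colour $0$, viewed as a semisimple module. Restrict its projective cover and its injective hull to $H_1$:
$$F(V)=\bigoplus_x V_x\otimes R_x,\qquad G(V)=\bigoplus_x V_x\otimes R_{\rho^{-1}x}.$$
The $R_x$ are distinct simple regular representations. So the regular subrepresentations of $F(V)$ and $G(V)$ are the $F(V')$ and $G(V')$ with $V'\subseteq V$.

For any module $M$, the identity of $M_0$ induces maps
$$F(M_0)\xrightarrow{\ f\ }M|_{H_1}\xrightarrow{\ g\ }G(M_0).$$
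Explicitly, $f(u\otimes p)=up$. If we write the injective hull as $\bigoplus_x\operatorname{Hom}_k(\Pi e_x,Me_x)$, then $g(y)$ is the map $p\mapsto yp$. So for a subspace $V\subseteq M_0$ and a subrepresentation $Y\subseteq M|_{H_1}$,
$$f(F(V))\subseteq Y\iff V^+\subseteq Y,\qquad g(Y)\subseteq G(V)\iff Y_2^+\subseteq V.$$

Write $M|_{H_1}=P\oplus R\oplus I$ as in (F2). Then $f$ lands in $R\oplus I$ and $g$ kills $I$. Therefore
$$M_0^+\subseteq R\oplus I,\qquad I_2^+=0.\tag{3}$$

**Lemma 2.** *If $M$ is indecomposable and nonprojective and $R\neq0$, then $d_1(M)=d_2(M)>d_0(M)$.*

*Proof.* By Lemma 1, $M^{+++}=0$. We adjust the summands $R$ and $P$ so that $R$ extends to a direct summand of $M$.

*Choice of $R$.* Let $K\subseteq M_0$ be the largest subspace with $K^+\subseteq I$, and write $M_0=U\oplus K$. The component $F(M_0)\to R$ of $f$ has regular kernel, so this kernel is $F(K)$. Thus $F(U)$ embeds in $R$, with regular cokernel.

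By the Ext-vanishing in (F2), the component $F(U)\to I$ of $f$ extends to a map $R\to I$. Replace $R$ by the graph of this map. Then $U^+\subseteq R$.

*Choice of $P$.* Put $W=R_2^+$. Since $R$ has no simple projective summand, $R_2=R_1^+$. Hence $W^+=0$, and we can write $K=W\oplus C$. The image $g(R)$ is regular, so it equals $G(W)$. The kernel of $g|_R$ is also regular.

By (F2), the component $P\to G(W)$ of $g$ lifts to a map $h:P\to R$. Replace $P$ by the graph of $-h$. Then $P_2^+\subseteq U\oplus C$.

The space $P_2^{++}\subseteq M_1$ is killed by all arrows. It is thus a sum of simple injective representations of $H_1$, and so lies in $I$. Therefore $P_2^+\subseteq K\cap(U\oplus C)=C$.

*Conclusion.* These inclusions and (3) show that
$$M=(U\oplus R\oplus W)\oplus(C\oplus P\oplus I)$$
is a direct sum of submodules. So $M=U\oplus R\oplus W$, and $d_1(M)=d_2(M)>0$ because $R$ is regular and nonzero.

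The maps $F(U)\hookrightarrow R\twoheadrightarrow G(W)$ compose to zero, since $U^{+++}=0$. By (2),
$$2d_0(M)=d_1(F(U))+d_1(G(W))\le d_1(M).\qquad∎$$

Let $\mathcal M$ be the class of modules whose restriction to $H_0$ is preprojective and whose restriction to $H_1$ is preinjective. It is closed under extensions. The first condition passes to submodules, and the second to quotients. Put
$$a=d_1-d_0,\qquad b=d_1-d_2 .$$
For a module $N\ne0$, the signs of the defects give
$$\begin{aligned}
N|_{H_0}\text{ preprojective}&\ \Longrightarrow\ a(N)>0\ \text{ or }\ a(N)=0>b(N),\\
N|_{H_1}\text{ preinjective}&\ \Longrightarrow\ b(N)>0\ \text{ or }\ b(N)=0>a(N).
\end{aligned}\tag{4}$$
In each line, the second alternative is the case where the restriction is zero. In particular, $a$ and $b$ are positive on nonzero modules in $\mathcal M$.

**Lemma 3.** *An indecomposable module $M$ lies in $\mathcal M$ if and only if $a(M),b(M)>0$. If $a(M)=b(M)=0$, then $M$ is projective.*

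*Proof.* By (2) and (4), we may assume that $M$ is nonprojective. If some $M|_{H_c}$ has a nonzero regular summand, Lemma 2 shows that the maximum of $d_0,d_1,d_2$ is attained exactly twice. Both assertions then hold.

Otherwise write $M|_{H_c}=P^c\oplus I^c$ for each $c$, with $P^c$ preprojective and $I^c$ preinjective. Since $I^{c-1}$ has no simple projective summand, (3) gives $I^{c-1}_c\subseteq M_{c-1}^+\subseteq I^c_c$. By the modular law,
$$M_c=P^c_c\oplus\bigl(P^{c-1}_c\cap I^c_c\bigr)\oplus I^{c-1}_c .$$
So $M$ is the direct sum of the three subspaces
$$N^c=P^{c-1}_{c-1}\oplus\bigl(P^{c-1}_c\cap I^c_c\bigr)\oplus I^c_{c+1},$$
and these are submodules by (3).

Hence $M=N^c$ for some $c$, which forces $M|_{H_{c-1}}=P^{c-1}$ and $M|_{H_c}=I^c$. By (4), $d_c(M)$ is strictly larger than the other two values. If $a(M),b(M)>0$, then $c=1$ and $M\in\mathcal M$. ∎

It follows that $\tau$ permutes the indecomposables of $\mathcal M$.

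### 4.3. Slopes

The *slope* of a nonzero $M\in\mathcal M$ is $b(M)/a(M)$. For $s>0$, put $\theta_s=b-sa$. Call $M\in\mathcal M$ *semistable of slope $s$* if $\theta_s(M)=0$ and $\theta_s\le0$ on all submodules of $M$. By (4) and Lemma 3:

> **(∗)** An indecomposable $N$ lies in $\mathcal M$ if it is a submodule of a module in $\mathcal M$ and $\theta_s(N)\ge0$, or if it is a quotient of a module in $\mathcal M$ and $\theta_s(N)\le0$.

**Lemma 4.** *Every indecomposable $M\in\mathcal M$ is semistable.*

*Proof.* We use induction on $a(M)$. Let $s$ be the slope of $M$. Among the submodules maximising $\theta_s$, choose a minimal one $U$. Suppose that $\theta_s(U)>0$, so that $0\ne U\ne M$.

Let $X$ be an indecomposable summand of $U$, and $Y$ one of $M/U$. The choice of $U$ gives $\theta_s(X)>0\ge\theta_s(Y)$. By (∗), all such summands lie in $\mathcal M$. Their values of $a$ are positive and sum to $a(M)$, so each is smaller than $a(M)$.

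Since $\tau$ preserves $a$ and $b$, the induction hypothesis shows that $X$ is semistable of slope $>s$ and $\tau Y$ is semistable of slope $\le s$. The image of a nonzero map $X\to\tau Y$ would lie in $\mathcal M$ and have slope both $>s$ and $\le s$. So $\operatorname{Hom}(X,\tau Y)=0$, and $\operatorname{Ext}^1(Y,X)=0$ by (F3). Hence $M\cong U\oplus M/U$, a contradiction. ∎

**Lemma 5.** *Every indecomposable $M\in\mathcal M$ satisfies $\dim\operatorname{Ext}^1(M,M)\le a(M)$.*

*Proof.* Let $s$ be the slope of $M$, and let $\mathcal W$ be the category of semistable modules of slope $s$. It is closed under extensions.

The image of a map in $\mathcal W$ has $\theta_s=0$, being both a submodule and a quotient. So the kernel and cokernel satisfy the numerical conditions for semistability. They lie in $\mathcal M$ by (∗), applied to their indecomposable summands. Thus $\mathcal W$ is an abelian length category. By Lemma 4, $\tau$ permutes its indecomposables.

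Let $S$ be a simple object of $\mathcal W$, and let $T\subseteq\tau S$ be a simple subobject. The almost split sequence ending in $S$ splits when pushed out to $\tau S/T$, so $\operatorname{Ext}^1(S,T)\neq0$. By (F3) there is a nonzero map $\tau^{-1}T\to S$, and it is onto because $S$ is simple. Hence $a(T)\ge a(S)=a(\tau S)$, which forces $T=\tau S$. So $\tau S$ is simple.

For simple objects $S,S'$, (F3) now shows that $\dim\operatorname{Ext}^1(S,S')$ is at most $1$, and is zero unless $S'\cong\tau S$. By (F4), $\tau M$ is uniserial in $\mathcal W$. So $\dim\operatorname{Hom}(S,\tau M)\le1$ for every simple object $S$, and
$$\dim\operatorname{Ext}^1(M,M)\le\dim\operatorname{Hom}(M,\tau M)\le\operatorname{length}_{\mathcal W}M\le a(M).\qquad∎$$

### 4.4. End of the proof

We first prove (1), which is trivial for projectives. Let $M$ be indecomposable and nonprojective. By Lemma 3, the three numbers $d_c(M)$ are not all equal. So one of them is strictly the largest or strictly the smallest. After shifting the colours, we may assume that it is $d_1(M)$.

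Since $\Omega$ changes the signs of $a$ and $b$, Lemma 3 puts $M$ or $\Omega M$ in $\mathcal M$. As $\Omega$ preserves $\operatorname{Ext}^1$, Lemma 5 gives
$$\dim\operatorname{Ext}^1(M,M)\le|a(M)|\le3\dim M .$$

Now suppose that $\Pi$ is wild. By definition, there is then an exact $k$-linear functor $\Phi$ from $k\langle X,Y\rangle$-modules to $\Pi$-modules that preserves indecomposability and multiplies dimensions by a constant $r$.

For each $t\ge1$, choose a simple $k\langle X,Y\rangle$-module $S$ of dimension $t$. The Euler form of the quiver with two loops gives $\dim\operatorname{Ext}^1(S,S)=t^2+1$. A nonsplit self-extension of $S$ has indecomposable middle term, so it remains nonsplit under $\Phi$. Thus (1) gives
$$t^2+1\le\dim\operatorname{Ext}^1(\Phi S,\Phi S)\le3rt,$$
which is false for $t=3r$.

So $\Pi^{(2,4)}$ is representation-infinite and not wild. It is tame by (F5), and the Theorem is proved. ∎

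## 5. The τ-tilting statements

The same quotients give a short proof of [We, Theorem C].

**Corollary.** *For $n\ge2$, the following are equivalent: $m\le3$; $\Pi$ is representation-finite; $\Pi$ is $\tau$-tilting finite; every indecomposable $\Pi$-module is $\tau$-rigid.*

*Proof.* By [DIJ, §4], an algebra is $\tau$-tilting finite if and only if it has finitely many bricks. In that case it has as many indecomposable $\tau$-rigid modules as bricks.

If $m\ge4$, some $H_c$ contains a Euclidean subquiver, by §3 and §4.1. The homogeneous simple regular representations of this subquiver give infinitely many bricks over $\Pi$. They have self-extensions, so they are not $\tau$-rigid. Thus all four conditions fail.

If $m\le3$, the nonprojective indecomposables are bricks by §3 and (F1). So are the projective ones, since nonzero paths have length at most $2$ and oriented cycles have length at least $n+1\ge3$. All of the finitely many indecomposables are thus bricks, and by counting they are all $\tau$-rigid. ∎

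Together with Mizuno's theorem that every $\Pi^{(1,m)}$ is $\tau$-tilting finite [Mi], this also gives [We, Theorem B].

## References

- [ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1995.
- [At] M. Atiyah, Vector bundles over an elliptic curve, *Proc. London Math. Soc.* 7 (1957).
- [CB] W. Crawley-Boevey, *Lectures on Representations of Quivers*, Oxford, 1992.
- [CCWX] L. Chen, Z. Chen, Y. Wen, W. Xia, Auslander–Reiten translation and the representation dimension of tame algebras, arXiv:2611.41684.
- [CK] X.-W. Chen, H. Krause, Introduction to coherent sheaves on weighted projective lines, arXiv:0911.4473.
- [DIJ] L. Demonet, O. Iyama, G. Jasso, τ-tilting finite algebras, bricks, and g-vectors, *Int. Math. Res. Not.* (2019).
- [DR] V. Dlab, C. M. Ringel, The module theoretical approach to quasi-hereditary algebras, in London Math. Soc. Lecture Note Ser. 168, 1992.
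- [Dr] Yu. Drozd, Tame and wild matrix problems, in Lecture Notes in Math. 832, 1980.
- [GG] C. Geiss, R. González-Silva, Tubular Jacobian algebras, *Algebr. Represent. Theory* 18 (2015); arXiv:1306.3935.
- [GL] W. Geigle, H. Lenzing, A class of weighted projective curves arising in representation theory of finite dimensional algebras, in Lecture Notes in Math. 1273, 1987.
- [GLS] C. Geiss, B. Leclerc, J. Schröer, Semicanonical bases and preprojective algebras, *Ann. Sci. École Norm. Sup.* 38 (2005).
- [IO] O. Iyama, S. Oppermann, n-representation-finite algebras and n-APR tilting, *Trans. Amer. Math. Soc.* 363 (2011).
- [Ja] G. Jasso, τ²-stable tilting complexes over weighted projective lines, *Adv. Math.* 273 (2015).
- [Ki] A. King, Moduli of representations of finite-dimensional algebras, *Quart. J. Math.* 45 (1994).
- [Kr] H. Krause, Stable equivalence preserves representation type, *Comment. Math. Helv.* 72 (1997).
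- [Mi] Y. Mizuno, Classifying τ-tilting modules over preprojective algebras of Dynkin type, *Math. Z.* 277 (2014).
- [Ri] C. M. Ringel, *Tame Algebras and Integral Quadratic Forms*, Lecture Notes in Math. 1099, 1984.
- [We] W. Weng, On the representation type of higher preprojective algebras of type A, arXiv:2609.02597.
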